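\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}}

\title{A short proof of the convergence criteria for random coefficient AR(1) processes and perpetuities in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an RCA(1) process in $\RR^d$ whose coefficient products tend to $0$ almost surely, Erhardsson proved that convergence in distribution is equivalent to each of five conditions on the associated perpetuity. We give a short, elementary proof of this theorem, with no additional assumptions. The main step is to sum over certain good times only. Along these times, geometric decay holds for every outcome. Since it depends only on the future whether a time is good, the restriction to good times changes the expected sum by just a constant factor.
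\end{abstract}

\section{Introduction}

This paper concerns the \emph{random coefficient autoregressive process of order 1}, or \emph{RCA(1) process}, on $\RR^d$. It is the Markov chain given by
\begin{equation}\label{eq:rca}
X_0=Z_0;\qquad X_t=M_tX_{t-1}+Z_t\qquad\forall t=1,2,\ldots,
\end{equation}
where the pairs $(M_t,Z_t)$, each consisting of a $d\times d$-matrix and a vector, are i.i.d. Reversing the order of the pairs leads to the series
\[
Z_1+M_1Z_2+M_1M_2Z_3+\cdots,
\]
whose almost sure sum, when there is one, is known as a \emph{perpetuity}. For background on both objects, see \cite{Kes73,Ver79,BP92,BDM16}.

For $d=1$, Goldie and Maller \cite{GM00} determined exactly when the perpetuity exists. Erhardsson \cite[Theorem 2.1]{Erh14} carried most of their criteria over to arbitrary $d$, assuming only that $\|M_1\cdots M_n\|\to0$ a.s. His result is Theorem \ref{thm:main} below, and his proof is the only earlier one for general $d$ that we know of. It has four substantial parts. The implication (i)$\Rightarrow$(iii) is obtained from a Cauchy criterion and a maximal inequality, (v)$\Rightarrow$(iv) from a tail estimate, and (iv)$\Rightarrow$(vi) from the Kochen--Stone lemma \cite{KS64}. The longest part, (vi)$\Rightarrow$(ii), uses that lemma again, followed by an auxiliary reversed process, a recursively defined sequence of stopping times, and the integration of a logarithmic bound on mean hitting times.

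In the proof given here, the last three parts are replaced by one estimate, (\ref{eq:key}), which takes us from (v) directly to both (ii) and (vi). As a result, only the weak condition (v) has to be deduced from (i), and a few lines suffice for this. The tools needed are Markov's inequality, the first Borel--Cantelli lemma, Slutsky's theorem, and the tightness of a sequence that converges in distribution.

Several ingredients are borrowed. The time reversal (\ref{eq:reverse}) is classical; see \cite{Ver79}. The first passage argument for (i)$\Rightarrow$(v) is that of Ottaviani's inequality. It is used in a more elaborate form in \cite{Erh14}, and a related inequality for perpetuities is due to Grincevi\v{c}ius; see \cite[Section 4]{Gol91}. The bound (\ref{eq:LY}), the plan of summing truncated means of the minima $Y_t$, and the splitting of a product into contracting blocks all come from \cite{Erh14}, where the blocks end at stopping times. Our blocks end at times defined by the entire future. Such times are familiar from arguments showing that a stationary sum which tends to infinity does so at a linear rate; see \cite{Kes75} for that result and \cite{BP92} for a matrix analogue. The way we use independence is modelled on the last exit decomposition of a transient Markov chain. Our contribution is to combine these ideas into (\ref{eq:key}).

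Section \ref{sec:main} contains the theorem and its complete proof. Section \ref{sec:special} gives two by-products of the method and a counterexample, and Section \ref{sec:future} recalls what remains open.

\section{Main result and proof}\label{sec:main}

We write $|\cdot|$ for the Euclidean norm on $\RR^d$, $\|\cdot\|$ for the induced matrix norm, and $a\wedge b=\min(a,b)$. For $0\le k\le n$ and $t>k$, put
\[
\Pi_{k,n}=M_{k+1}\cdots M_n,\qquad
W_{k,t}=\Pi_{k,t-1}Z_t,\qquad
V_{k,n}=\sum_{t=k+1}^nW_{k,t},
\]
with $\Pi_{k,k}$ the identity matrix and $V_{k,k}=0$. A first index equal to $0$ is omitted, so the perpetuity has terms $W_t=M_1\cdots M_{t-1}Z_t$ and partial sums $V_n$. Finally, let $Y_1=\infty$ and
\[
Y_t=\min_{k=1,\ldots,t-1}|M_k\cdots M_{t-1}Z_t|=\min_{k=0,\ldots,t-2}|W_{k,t}|\qquad\forall t\ge2.
\]

\begin{theorem}[Erhardsson]\label{thm:main}
Suppose that the pairs $(M_t,Z_t)$, $t\ge1$, are i.i.d.\ with values in $\RR^{d\times d}\times\RR^d$, that the random vector $Z_0$ is independent of them, and that $X_t$ is given by \textup{(\ref{eq:rca})}. Assume
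\[
\textup{C0:}\qquad \|\Pi_n\|\to0\quad\text{a.s.\ as }n\to\infty.
\]
Then each of the following statements implies all the others:
\begin{enumerate}
\item[\textup{(i)}] $X_t$ converges in distribution as $t\to\infty$;
\item[\textup{(ii)}] $\sum_{t=1}^\infty|W_t|<\infty$ a.s.;
\item[\textup{(iii)}] $V_t$ converges a.s.\ as $t\to\infty$;
\item[\textup{(iv)}] $W_t\to0$ a.s.\ as $t\to\infty$;
\item[\textup{(v)}] $\sup_{t\ge1}|W_t|<\infty$ a.s.;
\item[\textup{(vi)}] $\sum_{t=1}^\infty\PP(Y_t>x)<\infty$ for every $x>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
No moments are assumed, the matrices may be singular, and $M_t$ and $Z_t$ may depend on each other in any way.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By C0, $L=\sup_{n\ge0}\|\Pi_n\|$ is a.s.\ finite. Since $W_t=\Pi_kW_{k,t}$ for every $k<t$,
\begin{equation}\label{eq:LY}
|W_t|\le LY_t\qquad\forall t\ge2.
\end{equation}

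\step{(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v)} These hold for any series in $\RR^d$.

\step{(vi)$\Rightarrow$(v)} By the Borel--Cantelli lemma, a.s.\ $Y_t\le1$ for all large $t$. Now use (\ref{eq:LY}).

\step{(iii)$\Rightarrow$(i)} Iterating (\ref{eq:rca}) gives
\[
X_n=Z_n+M_nZ_{n-1}+\cdots+M_n\cdots M_2Z_1+M_n\cdots M_1Z_0.
\]
Reversing the order of the first $n$ pairs does not change the distribution, so
\begin{equation}\label{eq:reverse}
X_n\overset{d}{=}V_n+\Pi_nZ_0.
\end{equation}
By C0, $\Pi_nZ_0\to0$ a.s. Hence, by Slutsky's theorem, (i) holds if and only if $V_n$ converges in distribution. In particular, it follows from (iii).

\step{(i)$\Rightarrow$(v)} As just shown, $V_n$ converges in distribution, so it is tight. Given $\delta\in(0,1)$, choose $R$ with $\PP(|V_n|>R)\le\delta$ for all $n\ge0$, and let
\[
\tau=\inf\{m\ge1: |V_m|>R(1+\|\Pi_m\|)\},\qquad\inf\emptyset=\infty.
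\]
For $m\le n$ we have $V_n=V_m+\Pi_mV_{m,n}$, so $\tau=m$ and $|V_{m,n}|\le R$ together force $|V_n|>R$. Moreover, $V_{m,n}$ is independent of $\{\tau=m\}$ and is distributed as $V_{n-m}$. Therefore
\[
\delta\ge\PP(|V_n|>R)\ge\sum_{m=1}^n\PP(\tau=m)\,\PP(|V_{m,n}|\le R)\ge(1-\delta)\,\PP(\tau\le n),
\]
and so $\PP(\tau<\infty)\le\delta/(1-\delta)$. On $\{\tau=\infty\}$, $|W_t|=|V_t-V_{t-1}|\le2R(1+L)$ for all $t$. Letting $\delta\to0$ proves (v).

\step{(v)$\Rightarrow$(ii) and (vi)} For an integer $K\ge2$, call the time $k\ge0$ \emph{good} if the event
\[
G_k=\bigl\{|W_{k,t}|\le K\ \ \forall t>k\bigr\}\cap\bigl\{\|\Pi_{k,n}\|\le\tfrac12\ \ \forall n\ge k+K\bigr\}
\]
occurs. Its probability $p$ is the same for all $k$. By (v) and C0, $\PP(G_0)\to1$ as $K\to\infty$, so we can fix $K$ with $p>0$.

Consider any outcome and any residue class modulo $K$. Let $t_0<t_1<\cdots$ be the positive good times in this class; the list may be finite or empty. For $j\ge1$,
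\[
W_{t_0,t_j}=\Pi_{t_0,t_1}\cdots\Pi_{t_{j-2},t_{j-1}}W_{t_{j-1},t_j}.
\]
The $t_i$ are good and at least $K$ apart, so each of the $j-1$ matrices on the right has norm at most $\frac12$, and the vector has norm at most $K$. As $t_0\le t_j-2$, this gives
\begin{equation}\label{eq:geom}
Y_{t_j}\le|W_{t_0,t_j}|\le2^{1-j}K\qquad\forall j\ge1.
\end{equation}
Thus $\sum_{j\ge0}(Y_{t_j}\wedge1)\le1+2K$. Adding over the $K$ classes, we find that, for every outcome,
\[
\sum_{t=1}^\infty\mathbf 1_{G_t}\,(Y_t\wedge1)\le K(1+2K).
\]
Now $Y_t$ is a function of the pairs with index at most $t$, whereas $G_t$ is determined by the pairs with index greater than $t$. They are therefore independent, and taking expectations yields
\begin{equation}\label{eq:key}
p\sum_{t=1}^\infty\EE(Y_t\wedge1)\le K(1+2K).
\end{equation}
Markov's inequality, $\PP(Y_t>x)\le\EE(Y_t\wedge1)/(x\wedge1)$, now gives (vi). Also, (\ref{eq:key}) shows that $\sum_t(Y_t\wedge1)<\infty$ a.s. Then $Y_t<1$ for all large $t$, so $\sum_{t\ge2}Y_t<\infty$ a.s., and (ii) follows from (\ref{eq:LY}).
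\end{proof}

\section{Counterexamples and special cases}\label{sec:special}

Nothing in this section is needed for Theorem \ref{thm:main}. The two remarks recover further information contained in the proof in \cite{Erh14}, and the example shows the role of independence.

\begin{remark}\label{rem:log}
Assume C0 and (v), and let $0<x\le K$. By (\ref{eq:geom}), each residue class contains at most $2+\log_2(K/x)$ good times $t\ge1$ with $Y_t>x$. Taking expectations as before, we get
\[
\sum_{t=1}^\infty\PP(Y_t>x)\le\frac Kp\Bigl(2+\log_2\frac Kx\Bigr).
\]
This is an explicit form of the logarithmic bound that Erhardsson derives with stopping times.
\end{remark}

\begin{remark}
It is pointed out in \cite[Remark 2.1]{Erh14} that (iv) implies (vi) even when C0 fails. This too can be shown without the Kochen--Stone lemma. Assume (iv), fix $x>0$, and choose $K\ge2$ so that the events
\[
H_k=\bigl\{|W_{k,t}|\le x\ \ \forall t\ge k+K\bigr\}
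\]
have (common) probability $q>0$. On $H_k$ we have $Y_t\le x$ for all $t\ge k+K$. Hence, if $k$ is the first $t$ for which $H_t\cap\{Y_t>x\}$ occurs, then all such $t$ lie in $\{k,\ldots,k+K-1\}$. Since $H_t$ and $Y_t$ are independent, it follows that $q\sum_t\PP(Y_t>x)\le K$.
\end{remark}

\begin{example}
Theorem \ref{thm:main} is false for stationary sequences of pairs, even $1$-dependent ones. (For a similar phenomenon in a Markovian environment, see \cite{AB16}.) Let $U_0,U_1,\ldots$ be i.i.d.\ real random variables with $\EE\log^+|U_0|=\infty$. Take $d=1$, $Z_0=0$, $M_t=\frac12$ and $Z_t=U_t-\frac12U_{t-1}$ for $t\ge1$. Then C0 holds, and so does (i), because $X_t=U_t-2^{-t}U_0$.

On the other hand, $Z_2,Z_4,\ldots$ are i.i.d. For large $c$, the event $\{|U_1|\le2c\}$ has positive probability; it is independent of $U_2$, and on it $|Z_2|\ge|U_2|-c$. Hence $\EE\log^+|Z_2|=\infty$. By the second Borel--Cantelli lemma, a.s.\ $|Z_{2t}|>8^t$ for infinitely many $t$. For these $t$ we have $|W_{2t}|>2^{t+1}$, so (v) fails.
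\end{example}

\section{Suggestions for future research}\label{sec:future}

The two questions raised in \cite[Section 4]{Erh14} are not settled here. One is whether, for $d>1$, (vi) implies any of (ii)--(v) in the absence of C0. The proof above shows that (vi) implies (iv) as soon as $L<\infty$ a.s., by (\ref{eq:LY}) and the Borel--Cantelli lemma, but it gives nothing when the products are unbounded. The other is to find an analogue in higher dimensions of the integral test in \cite{GM00}. By (\ref{eq:key}), such a test would, under C0, have to decide when $\sum_t\EE(Y_t\wedge1)$ is finite.

\end{document}
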